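# Duality of capacity and surface modulus in metric tori: a proof at one scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohvansuu proved that degree one capacity and surface modulus are dual in toroidal metric spaces with a doubling measure and a 1-Poincaré inequality. We give a short, self-contained proof. We fix one finite cover by balls and compare both quantities with the distance from the origin to a convex set in $\mathbb R^N$. The argument applies to every nontrivial homotopy class of circle-valued maps and to all exponents $1\le p\le\infty$.

## 1. Introduction

### Setting and result

Let $(X,d)$ be a compact metric space with a Borel regular measure $\mu$. Balls are open, $tB$ is the concentric ball with $t$ times the radius of $B$, and $v_B$ is the mean of $v$ over $B$. We assume that $\mu$ is *doubling*:
$$0<\mu(2B)\le C_\mu\,\mu(B)<\infty$$
for balls of radius less than $\operatorname{diam}X$.

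A Borel function $\rho:X\to[0,\infty]$ is an *upper gradient* of a map $f$ if, for every rectifiable curve $\gamma$, the distance between the values of $f$ at the endpoints of $\gamma$ is at most $\int_\gamma\rho\,ds$. We assume the *weak 1-Poincaré inequality*: there are $C_P>0$ and $\lambda\ge1$ such that
$$\frac1{\mu(B)}\int_B|v-v_B|\,d\mu\le \frac{C_P\operatorname{diam}B}{\mu(\lambda B)}\int_{\lambda B}\rho\,d\mu$$
for every ball $B$, every integrable $v:X\to\mathbb R$ and every upper gradient $\rho$ of $v$. The letter $C$ denotes constants depending only on $C_\mu,C_P,\lambda$.

Let $\mathbb T=\mathbb R/\mathbb Z$ be the circle of length one, with quotient map $t\mapsto[t]$ and distance $|\cdot-\cdot|$. If $f$ is a Lipschitz map into $\mathbb R$ or $\mathbb T$, then
$$\operatorname{Lip}f(x)=\limsup_{s\to0}\ \sup_{y\in B(x,s)}\frac{|f(y)-f(x)|}{s}$$
is an upper gradient of $f$, as one sees by differentiating along curves.

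The codimension one Hausdorff measure is the Borel measure $\mathcal H=\sup_{\delta>0}\mathcal H_\delta$, where
$$\mathcal H_\delta(E)=\inf\Big\{\sum_k\frac{\mu(B(y_k,s_k))}{s_k}:\ E\subset\bigcup_kB(y_k,s_k),\ s_k\le\delta\Big\}.$$

Fix a continuous map $\phi_0:X\to\mathbb T$ that has no continuous lift $X\to\mathbb R$, and put
$$\mathcal A=\{\phi_0+[u]:u\in C(X,\mathbb R)\},\qquad 
\Sigma=\{\phi^{-1}(0):\phi\in\mathcal A,\ \mathcal H(\phi^{-1}(0))<\infty\}.$$
Thus $\mathcal A$ is the homotopy class of $\phi_0$. A Borel function $g:X\to[0,\infty]$ is *admissible* if $\int_Sg\,d\mathcal H\ge1$ for all $S\in\Sigma$. With norms taken with respect to $\mu$, define
$$\begin{aligned}
\mathsf C_p&=\inf\{\|\rho\|_p:\rho\text{ is an upper gradient of a Lipschitz }f\in\mathcal A\},\\
\mathsf C_p'&=\inf\{\|\operatorname{Lip}f\|_p:f\in\mathcal A\text{ is Lipschitz}\},\\
\mathsf M_q&=\inf\{\|g\|_q:g\text{ is admissible}\}.
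\end{aligned}$$

**Theorem.** *Let $1\le p\le\infty$ and $1/p+1/q=1$. Then $\mathsf C_p$, $\mathsf C_p'$ and $\mathsf M_q$ are positive and finite, and*
$$\mathsf C_p\le\mathsf C_p'\le C\,\mathsf C_p,\qquad \frac1C\le \mathsf C_p\,\mathsf M_q\le C.$$
*The constant $C$ depends only on $C_\mu,C_P,\lambda$, and not on $p$ or $\phi_0$.*

### Previous results

Gehring [Ge] and Ziemer [Zi] proved duality for Euclidean condensers. Lohvansuu and Rajala [LR] and Jones and Lahti [JL] extended it, up to constants, to doubling spaces with a 1-Poincaré inequality. Eriksson-Bique and Poggi-Corradini [EP] found the sharp lower bound for condensers in compact spaces of finite Hausdorff measure.

Freedman and He [FH, Theorem 2.5] proved duality of degree one capacity and surface modulus for Riemannian solid tori, with constant one. Kangasniemi and Prywes [KP] proved a related duality for differential forms on Lipschitz manifolds.

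For metric spaces, the case $\pi_1(X)\cong\mathbb Z$, $\deg\phi_0=1$, $1<p<\infty$ of the duality above is the main result of Lohvansuu [Lo, Theorems 1.1, 2.2 and 2.3]. His proof is the only one I know of, and it has the following ingredients.

- It constructs a minimizer in a Newtonian space on the universal cover, using weak compactness and an equivariant version of a density theorem from [BB].
- It tests the minimizer using the relative isoperimetric inequality [KoL], maximal functions and Fuglede's lemma. The degree of the test map is computed by decomposing loops.
- It uses a coarea inequality for upper gradients from [LR], and Cheeger's theorem [Ch] to identify the two capacities.

### What is new

The main contribution is the proof, which needs none of the ingredients just listed. Apart from basic measure theory, it uses three lemmas, all proved below, and a separating hyperplane in $\mathbb R^N$. The admissible function it produces takes finitely many values.

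The statement is also somewhat stronger than that of [Lo]. It includes $p=1$ and $p=\infty$, and it makes no assumption on the fundamental group. It also shows that the case of zero capacity, allowed in [Lo], never occurs. Section 5 deduces the results of [Lo] in their original form.

Several ideas are borrowed. Discretizing at a fixed scale goes back to Kanai [Ka]. Lemma 1 applies the usual discrete convolution (see for example [KiL]) to local lifts. Testing with a map that is constant away from a given surface is an idea of [Lo]; Lemma 2 carries it out with the standard cutoff associated with a Hausdorff cover. Lemma 3 is Eilenberg's classical inequality, used for the lower bound as in [LR, Lo]. For convex duality in the theory of modulus, see [ADS].

## 2. A finite-dimensional problem

Fix $0<r<\operatorname{diam}X/(20\lambda)$ so small that $|\phi_0(x)-\phi_0(y)|<1/4$ whenever $d(x,y)<5\lambda r$. Let $x_1,\dots,x_N$ be a maximal set of points at mutual distances at least $r$. Put
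$$B_i=B(x_i,r),\qquad V_i=4\lambda B_i,\qquad W_i=5\lambda B_i,\qquad m_i=\mu(B_i).$$
The balls $B_i$ cover $X$ and the balls $\frac12B_i$ are disjoint. Doubling therefore gives
$$\sum_i\chi_{W_i}\le C,\qquad \mu(W_i)\le Cm_i. \tag{1}$$
Dividing the functions $(2-d(\cdot,x_j)/r)_+$ by their sum, we get a partition of unity $(\psi_j)$ in which $\psi_j$ is $C/r$-Lipschitz and vanishes outside $2B_j$.

For $a\in\mathbb R^N$ write $|a|_p=(\sum_im_i|a_i|^p)^{1/p}$ and $|a|_\infty=\max_i|a_i|$. The norms $|\cdot|_p$ and $|\cdot|_q$ are dual under the pairing $\sum_im_ia_ib_i$. By Hölder's inequality and (1),
$$\Big\|\sum_ia_i\chi_{W_i}\Big\|_p\le C|a|_p,\qquad 
\Big|\Big(\frac1{m_i}\int_{W_i}g\,d\mu\Big)_i\Big|_p\le C\|g\|_p \tag{2}$$
for every $1\le p\le\infty$, with the same constant as in (1).

By the choice of $r$, the map $\phi_0$ has a continuous lift $h_i:W_i\to\mathbb R$ with $|h_i-h_i(x_i)|<1/4$. The difference $h_i-h_j$ takes integer values in an open interval of length one, so
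$$h_i-h_j\ \text{ is constant on }W_i\cap W_j. \tag{3}$$

Now define
$$K=\big\{L\in[0,\infty)^N:\ \text{for some }u\in C(X,\mathbb R),\text{ each }h_i+u\text{ is }L_i\text{-Lipschitz on }B_i\big\}$$
and
$$\kappa=\inf_{L\in K}|L|_p .$$
Taking convex combinations of the functions $u$ shows that $K$ is convex. We will prove that $\mathsf C_p$, $\mathsf C'_p$ and $1/\mathsf M_q$ are all comparable to $\kappa$.

## 3. Three lemmas

The first lemma turns a map into a point of $K$. It is the only step in the proof of the Theorem that uses the Poincaré inequality.

**Lemma 1 (smoothing).** *The set $K$ is nonempty. If $\rho$ is an upper gradient of some $f\in\mathcal A$, then there is $L\in K$ with*
$$m_iL_i\le C\int_{V_i}\rho\,d\mu\qquad\text{for all }i.$$

*Proof.* Let $f=\phi_0+[u]$ be any member of $\mathcal A$. Then $f_i=h_i+u$ is a bounded continuous lift of $f$ on $W_i$. Define
$$v=\sum_j\psi_j\cdot\big((f_j)_{B_j}-h_j\big)\in C(X,\mathbb R),$$
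where the $j$th term is zero outside $2B_j$.

Fix $i$, and let $J=\{j:2B_j\cap B_i\ne\emptyset\}$. For $j\in J$ we have $B_i\cup B_j\subset4B_i\cap4B_j$. Hence $\#J\le C$ by (1), and $\mu(4B_i)\le Cm_j$ by doubling. By (3), the function $h_i-h_j=f_i-f_j$ is constant on $B_i\cup B_j$. So on $B_i$, with $c=(f_i)_{4B_i}$,
$$h_i+v=\sum_{j\in J}\psi_j\cdot\big((f_j)_{B_j}+h_i-h_j\big)=\sum_{j\in J}\psi_j\cdot(f_i)_{B_j}=c+\sum_{j\in J}\psi_j\cdot(f_i-c)_{B_j}.$$
The last expression is Lipschitz with constant at most
$$L_i:=\frac{C}{r\,\mu(4B_i)}\int_{4B_i}|f_i-c|\,d\mu<\infty .$$
Thus $L\in K$, and in particular $K\neq\emptyset$.

The asserted bound on $L_i$ is the Poincaré inequality for $f_i$ on $4B_i$. To justify applying it, note that $\rho$ is an upper gradient of $f_i$ in $W_i$: split any curve into arcs on which $f_i$ oscillates by less than $1/2$. As in [LR, §2], extend $f_i$ by zero outside $W_i$ and replace $\rho$ by $\infty$ outside $V_i$. The upper gradient inequality then holds in all of $X$, because a nonconstant curve not contained in $W_i$ has positive length outside $V_i$. ∎

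The second lemma turns a surface into a map.

**Lemma 2 (cutting).** *For every $S\in\Sigma$ and $\varepsilon>0$, there is $f\in\mathcal A$ with an upper gradient $\rho$ such that*
$$\int_{V_i}\rho\,d\mu\le C\big(\mathcal H(S\cap W_i)+\varepsilon\big)\qquad\text{for all }i.$$

*Proof.* Write $S=\phi^{-1}(0)$ with $\phi\in\mathcal A$. Choose $0<\delta<r/3$ so small that $|\phi(x)-\phi(y)|<1/4$ whenever $d(x,y)<3\delta$, and
$$\mathcal H_\delta(S\setminus W_i)\ge\mathcal H(S\setminus W_i)-\varepsilon\qquad\text{for all }i.$$
Since $S$ is compact, it is covered by finitely many balls $D_k$ of radii $s_k\le\delta$, each meeting $S$, with $\sum_k\mu(D_k)/s_k\le\mathcal H(S)+\varepsilon$. Put
$$\rho=\sum_k\frac2{s_k}\chi_{2D_k}.$$
If $2D_k$ meets $V_i$, then $D_k\subset W_i$. The remaining balls therefore cover $S\setminus W_i$, and so
$$\sum_{k:\,2D_k\cap V_i\ne\emptyset}\frac{\mu(D_k)}{s_k}\le\mathcal H(S)+\varepsilon-\mathcal H_\delta(S\setminus W_i)\le\mathcal H(S\cap W_i)+2\varepsilon .$$
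By doubling, $\rho$ satisfies the required estimate.

To construct $f$, consider the Lipschitz function
$$\eta=\min\Big\{1,\ \min_k\frac{2\operatorname{dist}(\cdot,D_k)}{s_k}\Big\}.$$
It vanishes on $U=\bigcup_kD_k$, equals $1$ outside $\bigcup_k2D_k$, and satisfies $\operatorname{Lip}\eta\le\rho$. Let $\theta:X\to[0,1)$ be defined by $[\theta]=\phi$; it is continuous off $S$. On each $2D_k$ the map $\phi$ is at distance less than $1/4$ from $0$, so $\eta=1$ wherever $1/4\le\theta\le3/4$. Set
$$w=\begin{cases}\eta&\text{where }\theta\le1/2,\\ 1&\text{where }\theta>1/2,\end{cases}\qquad f=[w].$$
The following three open sets cover $X$.

- On $\{0<\theta<3/4\}$, we have $w=\eta$, and $\theta$ is continuous.
- On $\{1/2<\theta<1\}$, we have $w=1$, and $\theta$ is continuous.
- On $U$, we have $w\in\{0,1\}$, and $\theta-w$ is the representative of $\phi$ in $(-1/4,1/4)$, which is continuous.

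Thus $w-\theta$ is continuous on $X$, and $f=\phi+[w-\theta]\in\mathcal A$. On each of the three sets, $f$ equals either $[\eta]$ or $0$. So $f$ is locally Lipschitz, hence Lipschitz by compactness, and $\operatorname{Lip}f\le\rho$. Therefore $\rho$ is an upper gradient of $f$. ∎

In the third lemma, $\int^*$ denotes the upper integral, that is, the infimum of the integrals of measurable majorants. It is countably subadditive on nonnegative functions.

**Lemma 3 (Eilenberg's inequality).** *Suppose $f:X\to\mathbb T$ is $\ell$-Lipschitz on a ball $B$, and $g\ge0$ is an integrable Borel function. Then*
$$\int_{\mathbb T}^*\int_{B\cap f^{-1}(t)}g\,d\mathcal H\,dt\le 2C_\mu\,\ell\int_Bg\,d\mu .$$

*Proof.* Write $g\chi_B=\sum_kc_k\chi_{E_k}$ with $c_k>0$ and Borel sets $E_k\subset B$. By outer regularity of $\mu$, we can enlarge the $E_k$ to open subsets of $B$ while increasing $\sum_kc_k\mu(E_k)$ arbitrarily little. It therefore suffices to treat $g=\chi_U$ with $U\subset B$ open.

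The closed sets $F_n=\{x:B(x,1/n)\subset U\}$ increase to $U$. Consider the balls $D$ of radius $1/n$ centred at the points of a maximal $1/n$-separated subset of $F_n$. They cover $F_n$ and lie in $U$, and the balls $\frac12D$ are disjoint. Each $f(D)$ lies in a closed arc $I_D$ of length at most $2\ell/n$. Hence, for large $n$, the function $G_n=n\sum_D\mu(D)\chi_{I_D}$ satisfies
$$\int_{\mathbb T}G_n\,dt\le2\ell\sum_D\mu(D)\le2C_\mu\,\ell\,\mu(U).$$
For $n\ge k$ we have $\mathcal H_{1/n}(F_k\cap f^{-1}(t))\le G_n(t)$. Letting $n\to\infty$ and then $k\to\infty$ gives $\mathcal H(U\cap f^{-1}(t))\le\liminf_nG_n(t)$. Fatou's lemma finishes the proof. ∎

## 4. Proof of the Theorem

For each $L\in K$, the definition of $K$ provides a map $f_L=\phi_0+[u]\in\mathcal A$ that is $L_i$-Lipschitz on each $B_i$. By compactness, $f_L$ is Lipschitz on $X$.

**Step 1: $0<\kappa<\infty$.** Since $K\ne\emptyset$, the number $\kappa$ is finite. Each $f_L$ is surjective, since otherwise it would have a continuous lift, and so would $\phi_0$. The sets $f_L(B_i)$ thus cover $\mathbb T$, which gives $2r\sum_iL_i\ge1$ for all $L\in K$. Hence $\kappa>0$.

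**Step 2: the capacities.** We have $\operatorname{Lip}f_L\le\sum_iL_i\chi_{B_i}$, so the first inequality in (2) gives $\mathsf C_p'\le C\kappa$. Lemma 1 and the second inequality in (2) give $\kappa\le C\,\mathsf C_p$. Since pointwise Lipschitz constants of Lipschitz maps are upper gradients,
$$\kappa/C\le\mathsf C_p\le\mathsf C_p'\le C\kappa. \tag{4}$$

**Step 3: the upper bound for the modulus.** The convex set $K$ is disjoint from the open ball $\{b\in\mathbb R^N:|b|_p<\kappa\}$. A separating hyperplane gives $a\in\mathbb R^N$ with
$$|a|_q=1,\qquad\sum_im_ia_iL_i\ge\kappa\quad\text{for all }L\in K .$$
Since $K\subset[0,\infty)^N$, we may replace $a_i$ by $|a_i|$ and assume $a_i\ge0$.

Let $S\in\Sigma$ and $\varepsilon>0$. Lemma 2 followed by Lemma 1 gives $L\in K$ with $m_iL_i\le C(\mathcal H(S\cap W_i)+\varepsilon)$ for all $i$. Inserting this above and letting $\varepsilon\to0$, we get
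$$\kappa\le C\sum_ia_i\,\mathcal H(S\cap W_i).$$
This says that $C\kappa^{-1}\sum_ia_i\chi_{W_i}$ is admissible. By (2),
$$\mathsf M_q\le C/\kappa. \tag{5}$$

**Step 4: the lower bound for the modulus.** Let $L\in K$, and let $g\ge0$ be a Borel function in $L^q(\mu)$. Apply Lemma 3 on each $B_i$, and then use Hölder's inequality and (2):
$$\int_{\mathbb T}^*\int_{f_L^{-1}(t)}g\,d\mathcal H\,dt\le C\sum_iL_i\int_{B_i}g\,d\mu\le C\,|L|_p\,\|g\|_q .$$
Taking $g=1$ shows that almost every level set of $f_L$ has finite $\mathcal H$-measure. These level sets belong to $\Sigma$, because $f_L-t\in\mathcal A$. For admissible $g$, the left side is therefore at least $1$. Taking infima over $L$ and $g$ gives
$$\mathsf M_q\ge\frac1{C\kappa}. \tag{6}$$

Step 1 and (4)–(6) prove the Theorem. ∎

## 5. Lohvansuu's theorems

**Corollary** ([Lo, Theorems 1.1, 2.2 and 2.3]). *Let $T$ be a compact metric measure space supporting a weak 1-Poincaré inequality. Let $1<p<\infty$ and $q=p/(p-1)$. Consider either of the following settings.*

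*(a) The measure is doubling, $\pi_1(T)\cong\mathbb Z$, and there is a continuous map $T\to\mathbb T$ of degree one. Let $\operatorname{cap}_pT=\inf\int_T\rho_f^p\,d\mu$ over Lipschitz maps $f$ of degree one, where $\rho_f$ is the minimal $p$-weak upper gradient. Let $\operatorname{mod}_qT$ be the $q$-modulus, with respect to $\mathcal H$, of the level sets of continuous degree one maps that have finite $\mathcal H$-measure.*

*(b) The space is Ahlfors $Q$-regular and homeomorphic to a solid torus. Let $\operatorname{cap}_pT=\inf\int_T(\operatorname{Lip}f)^p\,d\mu$ over Lipschitz maps $f$ of degree one. Let $\operatorname{mod}_qT$ be the $q$-modulus, with respect to $(Q-1)$-dimensional Hausdorff measure, of all level sets of continuous degree one maps.*

*Then $\operatorname{cap}_pT$ and $\operatorname{mod}_qT$ are positive and finite, and*
$$\frac1{C'}\le(\operatorname{cap}_pT)^{1/p}(\operatorname{mod}_qT)^{1/q}\le C',$$
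*where $C'$ depends only on the Poincaré constants and on the doubling or Ahlfors regularity data.*

In particular, the assertion of [Lo] that $\operatorname{cap}_pT=0$ if and only if $\operatorname{mod}_qT=\infty$ holds because neither case occurs.

*Proof.* We only need to match definitions. The space $T$ is path connected and locally path connected. This is clear in (b). In (a) it follows, as in [Lo], from the quasiconvexity of complete doubling spaces with a Poincaré inequality [HKST, Theorem 8.3.2].

Let $\phi_0$ have degree one; in (b), use the projection to the circle factor. By the lifting criterion, a continuous map $T\to\mathbb T$ lifts to $\mathbb R$ exactly when its degree is zero. So $\phi_0$ has no lift, and $\mathcal A$ is exactly the set of continuous degree one maps. Every level set of such a map is the zero set of another, obtained by subtracting a constant.

(a) By definition, $\operatorname{mod}_qT=\mathsf M_q^q$. The curves on which the upper gradient inequality fails for $(f,\rho_f)$ have $p$-modulus zero. This means that there are Borel functions $\sigma\ge0$ of arbitrarily small $L^p$ norm with $\int_\gamma\sigma\,ds\ge1$ on all these curves. Since $\operatorname{diam}\mathbb T<1$, each $\rho_f+\sigma$ is an upper gradient of $f$. Conversely, every $p$-integrable upper gradient of $f$ dominates $\rho_f$ almost everywhere. Thus $\operatorname{cap}_pT=\mathsf C_p^p$, and the Theorem applies.

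(b) Here $\operatorname{cap}_pT=(\mathsf C_p')^p$. Since $\mu(B(x,s))$ is comparable to $s^Q$, the measure $\mu$ is doubling and $\mathcal H$ is comparable to $(Q-1)$-dimensional Hausdorff measure. Level sets of infinite measure do not affect the modulus, since adding an arbitrarily small positive constant to a function makes its integral over them infinite. So $(\operatorname{mod}_qT)^{1/q}$ is comparable to $\mathsf M_q$, and the Theorem applies. ∎
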